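\documentclass[leqno,a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\CU}{\mathscr U}
\newcommand{\CV}{\mathscr V}
\newcommand{\CW}{\mathscr W}
\newcommand{\CM}{\mathscr M}
\newcommand{\N}{\mathrm N}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Coalg}{Coalg}
\DeclareMathOperator{\Bialg}{Bialg}

\begin{document}

\title{The higher Catalan simplicial sets}
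\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An ordinary monoid has three axioms, whereas a monoid up to coherent
homotopy needs data in every dimension. Buckley, Garner, Lack and
Street~\cite{BGLS} proposed one combinatorial source for all of these data:
the \emph{Catalan simplicial set} $\CC$, whose $m$-simplices are the Dyck
words of length $2m+2$. They showed that simplicial maps from $\CC$ into
suitable nerves are monoids, monads, monoidal categories or skew-monoidal
categories, and predicted a similar description of monoidal
$\infty$-categories. Further cases are treated in~\cite{Buckley,Greenspan}.

Monoidal structure is only the beginning of the periodic table of Baez and
Dolan~\cite{BD}. After it come braided, sylleptic and, in general,
$k$-tuply monoidal structures, to which the theory of quantum groups adds
bialgebras. The setting for such structures is an $E_n$-monoidal
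$\infty$-category $\CV$, that is, one with $n$ compatible tensor products;
the case $n=2$ is that of a braided tensor product. By delooping $\CV$ $n$
times and applying Street's construction~\cite{Street87}, one obtains a
nerve $\N_n(\CV)$, whose $n$-simplices are the objects of $\CV$. Which
structures in $\CV$ are classified by simplicial maps into this nerve?

There is a familiar obstacle. To recover a higher category from its nerve,
one usually records which simplices are \emph{thin}, meaning that they carry
an invertible cell~\cite{Street87,VerityMem}. A simplicial map which ignores
this extra information is only a lax functor. Our first result is that the
obstacle vanishes as soon as there is a braiding. For every $n\geqslant2$ we
prove in Theorem~\ref{thm:model} that:
\begin{enumerate}[(a)]
\item Simplicial maps $\N_n(\CU)\to\N_n(\CV)$ are equivalent to
  \emph{strong} $E_n$-monoidal functors $\CU\to\CV$;
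\item Simplicial sets with a single simplex in each dimension below $n$, and
  with no extra structure, form a model for $E_n$-monoidal
  $\infty$-categories.
\end{enumerate}
Thus any coherent structure which is specified by an $E_n$-monoidal
$\infty$-category of operations has a classifying simplicial set. The
analogue of (b) for $n=0$ is Joyal's theory of quasi-categories. For $n=1$
statement (a) is false, and $\CC$ itself shows this.

The classifying objects supplied by (a) are usually very large. Our second
result gives small ones for the structures of the periodic table. Regarding a
simplex of $\CC$ as a Boolean cochain and taking cup products, we obtain
simplicial sets $\CC^{n,J}$, indexed by the non-empty subsets $J$ of
$\{1,\dots,n\}$. Like $\CC$, each is coskeletal and finite in every
dimension, and so is determined by finitely many simplices. We prove in
Theorem~\ref{thm:main} and Corollary~\ref{cor:cases} that:
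\begin{enumerate}[(a)]
\addtocounter{enumi}{2}
\item Maps $\CC^{n,J}\to\N_n(\CV)$ classify objects with coherently
  compatible operations: a multiplication for each odd element of $J$, and a
  comultiplication for each even one;
\item In particular, cup products of two Dyck words classify homotopy
  coherent bialgebras in any braided monoidal $\infty$-category;
\item For each $k$, a simplicial set of $k$-tuples of Dyck words classifies
  $E_k$-algebras, and hence $k$-tuply monoidal $\infty$-categories.
\end{enumerate}

Several earlier results lie close to these. For $2$-categories, simplicial
maps of nerves are normal lax functors~\cite{BFB}. Abell\'an~\cite{Abellan}
proved the corresponding theorem for $(\infty,2)$-categories, and we deduce
the case $n=1$ of (c) from it; the new content of (c) lies in
$n\geqslant2$. The nerve of an ordinary braided monoidal category was studied
in~\cite{CCG}, and (b) is classical when all objects and morphisms are
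invertible. Gagna~\cite{Gagna} analysed simplicial maps between nerves of
strict $3$-categories, and found that some of their constraint cells must be
invertible; Step~2 of Proposition~\ref{prop:thin} is a calculation of that
kind. B\"ohm and Lack~\cite{BL} classify multiplier bimonoids by maps from
$\CC$ itself into a different target. Finally, the idea that the Gray smash
square of the free monad describes bialgebras is
Hadzihasanovic's~\cite{Had}, and was proved $\infty$-categorically by
Johnson-Freyd and Reutter~\cite{JFR}. We obtain (c) by identifying
$\CC^{n,J}$ with a Gray smash product and then iterating their calculation.
We do not treat skew versions of these results.

\section{The higher Catalan simplicial sets}\label{sec:catalan}

In this section we construct the simplicial sets $\CC^{n,J}$ and study their
combinatorics. Call a simplicial set \emph{$n$-reduced} if it has exactly one
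simplex in each dimension below $n$. Its vertex, and the degeneracies of that
vertex, are called \emph{trivial} and written $\star$.

Let $\mathbb B^n$ be the simplicial set whose $m$-simplices are the sets $F$
of sequences $\sigma=(\sigma_0<\dots<\sigma_n)$ in $[m]$. An operator
$\theta\colon[l]\to[m]$ acts by
\[
\theta^*F=\{\sigma:\theta\text{ is injective on }\sigma
\text{ and }\theta\sigma\in F\}.
\]
We call $(\sigma_{j-1},\sigma_j)$ the $j$th \emph{gap} of $\sigma$.

It is shown in~\cite{BGLS} that $\CC$ is the monoidal nerve of the poset
$\mathbf 2=\{\bot\leqslant\top\}$ under disjunction. By recording the edges
labelled $\top$, we identify $\CC$ with the simplicial subset of
$\mathbb B^1$ formed by the \emph{upward closed} sets $R$: those for which
$(a,b)\in R$ implies $(a',b')\in R$ whenever $a'\leqslant a$ and
$b\leqslant b'$. A triangle of $\CC$ is non-degenerate just when it contains
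all three edges, or only the long edge. Inside $\CC$ lies the circle
$\Sph=\Delta^1/\partial\Delta^1$. Its non-trivial $m$-simplices are the
\emph{cuts} $\{(a,b):a<t\leqslant b\}$, for $1\leqslant t\leqslant m$.

\begin{definition}
The \emph{cup product} of a tuple $R=(R_1,\dots,R_n)$ of $m$-simplices of
$\CC$ is
\[
q(R)=\{\sigma:(\sigma_{j-1},\sigma_j)\in R_j
\text{ for }1\leqslant j\leqslant n\}\in\mathbb B^n_m .
\]
Given a non-empty $J\subseteq\{1,\dots,n\}$, put $X_j=\CC$ for $j\in J$ and
$X_j=\Sph$ otherwise. The \emph{higher Catalan simplicial set} $\CC^{n,J}$ is
the image of the simplicial map
$q\colon X_1\times\dots\times X_n\to\mathbb B^n$. When $J=\{1,\dots,n\}$ we
write it as $\CC^{(n)}$.
\end{definition}

Thus $\CC^{(1)}=\CC$. Each $\CC^{n,J}$ is $n$-reduced, is finite in every
dimension, and has one non-degenerate $n$-simplex. The map $q$ preserves
inclusions and intersections of tuples. It forgets some information, but not
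the cuts.

\begin{lemma}\label{lem:cut}
If $F=q(R)$ is non-empty and $R_j$ is a cut, then $R_j$ is the cut at
$t_j(F)=\min\{\sigma_j:\sigma\in F\}$.
\end{lemma}
\begin{proof}
Let $R_j$ be the cut at $t$. Each $\sigma\in F$ has
$\sigma_{j-1}<t\leqslant\sigma_j$. Lowering $\sigma_j$ to $t$ keeps the $j$th
gap in $R_j$ and can only enlarge the next gap, so gives a member of $F$.
\end{proof}

In low dimensions, degeneracy of a cup product can be read off from its
factors.

\begin{proposition}\label{prop:low}
Let $R$ be a tuple of $m$-simplices of $\CC$, with
$1\leqslant m\leqslant n+1$. Then $q(R)$ is degenerate if and only if
\begin{equation}\label{eq:blocks}
\text{for all }0=a_0<\dots<a_n=m,\text{ some }R_j|_{[a_{j-1},a_j]}
\text{ is degenerate.}
\end{equation}
\end{proposition}
\begin{proof}
For $m<n$ both conditions hold. For $m=n$ both say that
$(j-1,j)\notin R_j$ for some $j$.

Let $m=n+1$, and identify each $\sigma$ with the vertex of $[n+1]$ which it
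omits. The degenerate simplices are then $\emptyset$ and the pairs
$\{i,i+1\}$. Choose $\lambda\in[n]$ maximal such that $(l-1,l)\in R_l$ for
all $l\leqslant\lambda$, and $\rho\in[n]$ minimal such that $(l,l+1)\in R_l$
for all $l>\rho$. Then $j\in q(R)$ just when
$\rho\leqslant j\leqslant\lambda+1$ and either $j\in\{0,n+1\}$ or
$(j-1,j+1)\in R_j$. On the other hand, \eqref{eq:blocks} says that the
triangle $T_j=R_j|_{[j-1,j+1]}$ is degenerate for every $j\in\{1,\dots,n\}$
with $\rho\leqslant j\leqslant\lambda+1$. There are three cases.
\begin{itemize}
\item If $\rho>\lambda+1$, then $q(R)=\emptyset$ and \eqref{eq:blocks} holds.
\item If $\rho=\lambda+1$, then $T_\rho$ contains neither short edge. Either
  it contains the long edge and $q(R)=\{\rho\}$, so that both conditions
  fail; or it does not and $q(R)=\emptyset$, so that both hold.
\item If $\rho\leqslant\lambda$, then each relevant $T_j$ contains a short
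  edge, so $q(R)=\{\rho,\dots,\lambda+1\}$. It contains both short edges just
  when $\rho<j\leqslant\lambda$. Each condition is therefore equivalent to
  $\rho=\lambda$.\qedhere
\end{itemize}
\end{proof}

\begin{example}\label{ex:two}
In dimensions $0,1,2,3$, the simplicial set $\CC^{(2)}$ has $1,1,2,9$
simplices. In the notation of the proof, its non-degenerate $3$-simplices are
\[
\{0,1,2\},\qquad\{1\},\qquad\{1,2,3\},\qquad\{2\},\qquad\{0,1,2,3\}.
\]
Label the non-degenerate triangle by $A$, and read a $3$-simplex as an
operation from its even faces to its odd faces. These five then have the
shapes of a multiplication, a unit, a comultiplication, a counit, and a
fusion operator $A\otimes A\to A\otimes A$ as in~\cite{Street98}.
\end{example}

The simplices of large dimension are determined by the others. Recall that a
simplicial set is $r$-coskeletal if each boundary $\partial\Delta^m$ in it,
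with $m>r$, bounds exactly one simplex.

\begin{proposition}
The simplicial set $\CC^{n,J}$ is $(n^2+2n)$-coskeletal.
\end{proposition}
\begin{proof}
Let $m\geqslant(n+1)^2$. A boundary $\partial\Delta^m\to\CC^{n,J}$ has a
unique filler $F$ in $\mathbb B^n$. We must show that $F$ lies in
$\CC^{n,J}$, and may suppose it non-empty. For $j\in J$, let $R_j$ be the
upward closure of the set of $j$th gaps of members of $F$. For $j\notin J$,
let $R_j$ be the cut at $t_j(F)$. We claim that $F=q(R)$.

Let $\sigma$ belong to either set. For $j\in J$, choose $\tau^j\in F$ whose
$j$th gap lies inside that of $\sigma$. For $j\notin J$, choose $\tau^j\in F$
with $\tau^j_j=t_j(F)$. These sequences and $\sigma$ use at most $(n+1)^2$
vertices, so lie in a proper face of $\Delta^m$. On this face $F$ is a cup
product $q(T)$. For $j\in J$, both $T_j$ and $R_j$ contain the $j$th gap of
$\sigma$. For $j\notin J$, they agree on the face by Lemma~\ref{lem:cut}.
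Hence $\sigma\in F$ if and only if $\sigma\in q(R)$.
\end{proof}

\begin{example}\label{ex:dyck}
Write $\mathbb D^k=\CC^{2k-1,\{1,3,\dots,2k-1\}}$. By Lemma~\ref{lem:cut}, a
non-trivial $m$-simplex of $\mathbb D^k$ consists of a division of $[m]$ into
$k$ consecutive blocks, together with a non-trivial simplex of $\CC$ on each
block. Equivalently, it is a $k$-tuple of Dyck words of total length $2m+2$,
none of which has the form $U^aD^a$. In terms of the Catalan numbers $C_a$,
\[
\sum_{m\geqslant0}\bigl(|\mathbb D^k_m|-1\bigr)x^{m+1}
=\Bigl(\sum_{a\geqslant1}(C_a-1)x^a\Bigr)^k .
\]
For $k=2$ the numbers of simplices are $1,1,1,2,9,43,187,\dots$.
\end{example}

\section{Higher monoidal nerves}\label{sec:nerves}

We next describe the nerves into which our simplicial sets will map. An
\emph{$\infty$-category} means an $(\infty,1)$-category; we enlarge the
universe as needed. The results labelled (F1)--(F5), here and in
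Section~\ref{sec:higher}, are quoted from the literature.

A \emph{marking} on a simplicial set is a set of simplices of positive
dimension, called \emph{thin}, which includes the degenerate ones. We write
$K^\flat$ and $K^\sharp$ for $K$ with its least and greatest markings. A thin
$m$-simplex, or a horn $\Lambda^m_i$, is \emph{$i$-admissible} if each of its
faces containing all the vertices in $\{i-1,i,i+1\}\cap[m]$ is thin. A marked
simplicial set is \emph{complicial} if:
\begin{enumerate}[(C1)]
\item every $i$-admissible horn $\Lambda^m_i$ has a thin filler;
\item if $w$ is $i$-admissible of dimension at least $2$, and those of
  $d_{i-1}w$ and $d_{i+1}w$ which exist are thin, then $d_iw$ is thin.
\end{enumerate}
It is \emph{$N$-trivial} if all simplices of dimension above $N$ are thin.
\emph{Saturation} is a further condition which, like (C2), only requires
certain simplices to be thin.

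\begin{enumerate}[(F1)]
\item For $N\leqslant\infty$, marked simplicial sets carry a cartesian
  combinatorial model structure. Its cofibrations are the injections, and its
  fibrant objects are the saturated $N$-trivial complicial
  sets~\cite{VerityWeak,OR}. It presents the $\infty$-category of
  $(\infty,N)$-categories~\cite{Loubaton}. The simplex $\Delta^m$ presents
  Street's $m$th oriental~\cite{Street87,Maehara,Loubaton}, which arises from
  its boundary by freely attaching an $m$-cell from a composite of the odd
  faces to a composite of the even faces. A simplex of a fibrant object is
  thin just when this cell is invertible.
\item The functor $\Omega^n$, which takes the $n$-fold endomorphisms of a
  base point, has a fully faithful left adjoint $B^n$, from $E_n$-monoidal
  $(\infty,d)$-categories to pointed $(\infty,n+d)$-categories. Its image
  consists of those $Y$ for which $\Omega^kY$ has one equivalence class of
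  objects for each $0\leqslant k<n$~\cite[\S6.3]{GH}.
\end{enumerate}
Unless we say otherwise, $N=n+1$. For fibrant $Y$, the $l$-simplices of the
mapping space $\Map(A,Y)$ are the maps $A\times(\Delta^l)^\sharp\to Y$. We
write $\Map_*$ for the pointed version. When $A$ is an unmarked simplicial
set we use $A^\flat$, so that the vertices of $\Map(A,Y)$ are all the
simplicial maps.

\begin{lemma}\label{lem:mark}
Let $A'$ be obtained from $A$ by enlarging the marking. If every map from $A$
to a fibrant object preserves the thin simplices of $A'$, then $A\to A'$ is a
weak equivalence.
\end{lemma}
\begin{proof}
Apply the hypothesis to the fibrant objects $Y^{(\Delta^l)^\sharp}$. It shows
that $\Map(A',Y)\to\Map(A,Y)$ is an isomorphism for each fibrant $Y$.
\end{proof}

For a pointed fibrant $Y$, let $Y_{\geqslant n}$ consist of the simplices
whose faces of dimension below $n$ all lie at the base point. This is
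$n$-reduced, and is again fibrant. Indeed, its horns of dimension at most $n$
are constant, while larger horns contain the whole $(n-1)$-skeleton of the
simplex.

Put $\CW=\Omega^nY$. For an $(n+2)$-simplex $w$, write $w_j=d_jw$, and write
$w_{jl}=w_{lj}$ for the $n$-dimensional face omitting the vertices $j$ and
$l$. Thus the faces of $w_j$ are the $w_{jl}$ with $l\neq j$, in order. By
(F1), the simplices of $Y_{\geqslant n}$ have the following meaning.
\begin{itemize}
\item An $n$-simplex amounts to an object of $\CW$. It is thin just when the
  object is invertible, and $\star$ is the unit.
\item An $(n+1)$-simplex with given faces amounts to a morphism from the
  tensor product of the odd faces to that of the even faces. It is thin just
  when the morphism is invertible.
\item An $(n+2)$-simplex $w$ gives an equation in the homotopy category of
  $\CW$, between a composite of the odd $w_j$ and a composite of the even
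  $w_j$. The factors are tensored with identities and separated by coherence
  isomorphisms. If $j$ and $l$ have the same parity, then $w_j$ and $w_l$ are
  composed along $w_{jl}$. Otherwise $w_{jl}$ is an input or an output of
  both composites.
\end{itemize}

\begin{proposition}\label{prop:reduced}
Every $n$-reduced marked simplicial set has an $n$-reduced fibrant
replacement, and presents an object in the image of $B^n$. Conversely, if a
pointed fibrant $Y$ presents an object in that image, then
$Y_{\geqslant n}\to Y$ is a weak equivalence.
\end{proposition}
\begin{proof}
To construct a fibrant replacement $X$ we need only mark simplices and fill
horns of dimension above $n$. Neither operation adds a simplex of dimension
below $n$. For $k<n$, an object of $\Omega^kX$ is represented by a
$k$-simplex with trivial boundary, and there is only one such simplex. So
(F2) gives the first assertion.

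For the second, it now suffices to show that
$\Omega^nY_{\geqslant n}\to\Omega^nY$ is an equivalence. The spaces of
objects and of arrows of $\Omega^nY$ are of the form $\Map_*(K,Y)$, for
$n$-reduced quotients $K$ of $\Delta^n$ and of $\Delta^{n+1}$. But
$\Map_*(K,Y_{\geqslant n})=\Map_*(K,Y)$ for every $n$-reduced $K$.
\end{proof}

\begin{definition}
The \emph{nerve} $\N_n(\CV)$ of an $E_n$-monoidal $\infty$-category $\CV$ is
an $n$-reduced fibrant marked simplicial set presenting $B^n(\CV^\op)$.
\end{definition}

We take the opposite so that an $(n+1)$-simplex runs, in $\CV$, from its even
faces to its odd faces. For $n=1$ this is the convention
$A_{12}\otimes A_{01}\to A_{02}$ of~\cite{BGLS}.

\section{General classifying properties}\label{sec:general}

We now show that, for $n\geqslant2$, the marking of $\N_n(\CV)$ can be
discarded. The main point is the following.

\begin{proposition}\label{prop:thin}
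Let $n\geqslant2$, and let $X$ and $Y$ be fibrant, with $X$ being
$n$-reduced. Then every simplicial map $f\colon X\to Y$ preserves thin
simplices.
\end{proposition}
\begin{proof}
We point $Y$ at $f(\star)$ and replace it by $Y_{\geqslant n}$. Call a simplex
of $X$ \emph{good} if both it and its image are thin. Degenerate simplices are
good, as are all simplices of dimension above $n+1$. So only dimensions $n$
and $n+1$ are in question.

Say that an $(n+2)$-dimensional simplex or horn $w$ is \emph{centred at $i$}
if $w_{jl}=\star$ whenever $j,l\notin\{i-1,i,i+1\}$. Axioms (C1) and (C2),
applied in $X$ and in $Y$, give two rules.
\begin{enumerate}[(i)]
\item A horn $\Lambda^{n+2}_i$ centred at $i$, with all its faces $w_j$ thin,
  has a filler; the new face $w_i$ is thin.
\item If a simplex $w$ is centred at $i$, and $w_j$ is good for all
  $j\neq i$, then $w_i$ is good.
\end{enumerate}

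\emph{Step 1: two faces.} Let $u$ be a thin $(n+1)$-simplex with $d_iu=a$ and
$d_{i+1}u=b$, all its other faces being trivial. By (i) there are
$(n+2)$-simplices whose faces in positions $i,i+1,i+2$ are
\[
(u,\ s_ia,\ \underline v)\qquad\text{and}\qquad(\underline{v'},\ s_ib,\ u),
\]
and whose other faces are trivial. Here and below, the underlined face is the
one produced by filling. The images of these simplices show that $f(u)$ has
an inverse on each side. Thus $u$ is good.

\emph{Step 2: three faces.} Let $\psi$ be a thin $(n+1)$-simplex whose faces
outside the positions $p,p+1,p+2$ are trivial. Suppose first that $p=0$. We
list only the first four faces of an $(n+1)$-simplex, and the first five of
an $(n+2)$-simplex; any further faces will be trivial. There are enough
faces because $n\geqslant2$. Write $\partial\psi=(a,z,b,\star)$, and note that
\[
\partial s_0a=(a,a,\star,\star),\quad
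\partial s_1a=(\star,a,a,\star),\quad
\partial s_2a=(\star,\star,a,a).
\]
Using (i), we construct four $(n+2)$-simplices in turn:
\begin{align}
&(s_1a,\ s_2a,\ \underline{\tau_a},\ s_0a,\ s_1a),
  &\partial\tau_a&=(a,\star,\star,a);\label{eq:tau}\\
&(s_2a,\ s_1b,\ s_1b,\ \underline\chi,\ \tau_a),
  &\partial\chi&=(a,b,b,a);\label{eq:chi}\\
&(s_1a,\ \underline\varphi,\ \chi,\ \psi,\ s_1a),
  &\partial\varphi&=(\star,b,z,a);\label{eq:phi}\\
&(\varphi,\ s_2z,\ \tau_b,\ \underline u,\ \psi),
  &\partial u&=(z,z,\star,\star).\label{eq:u}
\end{align}
Here $\tau_b$ is constructed in the same way as $\tau_a$. The displayed
boundaries show that the faces of each horn match. The horns are centred at
the underlined positions, because $w_{04}$, $w_{01}$, $w_{34}$ and $w_{01}$
respectively are trivial. Rule (ii), applied to \eqref{eq:tau} and
\eqref{eq:chi}, shows that $\tau_a$, $\tau_b$ and $\chi$ are good. Step~1
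shows that $u$ is good.

The morphism $f(\psi)$ has the object $f(z)$ at one end, and the tensor
product of $f(a)$ and $f(b)$ at the other. In the image of \eqref{eq:phi},
the even faces are invertible. Hence the composite of $f(\psi)$ with
$f(\varphi)$ along $f(z)$ is invertible. In the image of \eqref{eq:u}, the
odd faces are invertible. Hence so is the composite of $f(\psi)$, at its
other end, with $f(\tau_b)\otimes1$ and $f(\varphi)$. It follows that
$f(\psi)$ is both a split epimorphism and a split monomorphism. So $\psi$ is
good.

For any $p\leqslant n-2$, the same argument applies after adding $p$ to all
face and degeneracy indices. This reverses every morphism when $p$ is odd,
which does not affect the conclusion. The remaining case is $p=n-1$. It
becomes the case $p=0$ on reversing the order of the vertices in $X$ and $Y$.

\emph{Step 3: any number of faces.} Let $x$ be a thin $(n+1)$-simplex whose
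faces $x_j$ are trivial for $j>r$. We prove that $x$ is good by induction on
$r\leqslant n+1$. Step~1 covers $r\leqslant1$, so let $r\geqslant2$. By (C1)
there is a thin $(n+1)$-simplex $\psi$ with faces $x_{r-2},z,x_r$ in
positions $r-2,r-1,r$, for some $z$, and with its other faces trivial. It is
good by Step~2. Consider the horn $\Lambda^{n+2}_r$ given by
\[
w_j=s_{r-2}x_j\ \ (j<r-2),\qquad w_{r-2}=\psi,\qquad w_{r-1}=x,\qquad
w_{r+1}=s_{r-2}x_r,
\]
and $w_j=\star$ for $j>r+1$. It is centred at $r$, so has a filler $w$. The
new face $w_r$ is thin, with boundary
\[
(x_0,\dots,x_{r-3},z,x_{r-1},\star,\dots,\star),
\]
and so is good by induction. But $w$ is also centred at $r-1$. Thus $x$ is
good by (ii).

\emph{Step 4: objects.} Let $a$ be a thin $n$-simplex. Filling a
$2$-admissible horn gives a thin $(n+1)$-simplex with boundary
$(a,\star,a',\star,\dots,\star)$. By Step~3, its image identifies the tensor
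product of $f(a)$ and $f(a')$ with the unit. Since the tensor product is
braided, $f(a)$ is invertible. So $a$ is good.
\end{proof}

\begin{theorem}\label{thm:model}
Let $n\geqslant2$. The category of $n$-reduced simplicial sets has a
combinatorial model structure whose cofibrations are the monomorphisms, and
whose fibrant objects are the simplicial sets underlying the nerves
$\N_n(\CV)$. The assignment $\CV\mapsto\N_n(\CV)$ is an equivalence from the
$\infty$-category of $E_n$-monoidal $\infty$-categories and strong
$E_n$-monoidal functors to the $\infty$-category which this model structure
presents.
\end{theorem}
\begin{proof}
Declare $g\colon K\to L$ to be a weak equivalence if $g^\flat$ is one. The
functor $(-)^\flat$, with values in pointed marked simplicial sets, preserves
monomorphisms. It has a right adjoint, sending $Y$ to the simplicial set
underlying $Y_{\geqslant n}$. So our weak equivalences form an accessible
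class, closed under retracts and two-out-of-three, and the monomorphisms among
them are closed under pushout and transfinite composition. The monomorphisms
are generated by the maps
$\partial\Delta^m/\mathrm{sk}_{n-1}\to\Delta^m/\mathrm{sk}_{n-1}$ for
$m\geqslant n$. By Smith's theorem~\cite[Theorem~1.7]{Beke}, the model
structure exists provided that each $g\colon K\to L$ with the right lifting
property against monomorphisms is a weak equivalence.

To check this we construct a cylinder. Let $\mathbb I$ be the simplicial set
of all finite non-empty sequences in $\{0,1\}$, and put
\[
\mathrm{Cyl}(K)=(K\times\mathbb I)/(\star\times\mathbb I).
\]
If we mark the simplices whose first component is degenerate, then the
projection to $K^\flat$ is a weak equivalence, since $\mathbb I^\sharp$ is
contractible and (F1) is cartesian. We claim that Lemma~\ref{lem:mark} lets
us remove this marking. The marked simplices of dimension at most $n$ are
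trivial. In dimension $n+1$, a marked simplex has the form
$(s_ia,(\dots,e,e',\dots))$, with $e,e'$ in positions $i,i+1$. Consider
\[
(s_is_ia,(\dots,e,e',e,\dots))\qquad\text{and}\qquad
(s_is_ia,(\dots,e',e,e',\dots)).
\]
These have the form of the two simplices in Step~1 above. They make the image
of the marked simplex invertible under any simplicial map to a fibrant
object, which proves the claim. So $\mathrm{Cyl}(K)\to K$ is a weak
equivalence.

Now $g$ has a section $s$. Lifting against
$K\vee K\to\mathrm{Cyl}(K)$ gives a homotopy from $sg$ to the identity. Hence
$g$ is a weak equivalence, and the model structure exists.

The functor $(-)^\flat$ is left Quillen. Given $K$, take an $n$-reduced
fibrant replacement $K^\flat\to X$. By Proposition~\ref{prop:thin} and
Lemma~\ref{lem:mark}, the map $X^\flat\to X$ is a weak equivalence. Therefore
so is the derived unit $K\to X$, and the derived functor of $(-)^\flat$ is
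fully faithful. By Proposition~\ref{prop:reduced}, and again because
$X^\flat\simeq X$ for all $n$-reduced fibrant $X$, its image is that of
$B^n$. The asserted equivalence follows from (F2).

Finally, nerves are fibrant because the right adjoint preserves fibrant
objects. Conversely, if $K$ is fibrant, then the trivial cofibration
$K\to X$ has a retraction. The resulting idempotent of $X$ preserves thin
simplices by Proposition~\ref{prop:thin}. Thus $K$, with the induced marking,
is a retract of $X$, and so is a nerve.
\end{proof}

\begin{remark}
Proposition~\ref{prop:thin} fails for $n=1$. We have $\CC=\N_1(\mathbf 2)$,
and the map classifying a monoid sends the thin triangle
$\top\vee\top=\top$ to the multiplication.

It also fails if we allow non-invertible cells of dimension $2n$. The Street
nerve of $B^n\mathbb N$ consists of the normalised $n$-cocycles with values
in $\mathbb N$. The cup square maps it to the Street nerve of
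$B^{2n}\mathbb N$. All $2n$-simplices of the first are thin, whereas in the
second only the zero simplex is.
\end{remark}

\section{Classifying properties of cup products}\label{sec:higher}

Theorem~\ref{thm:model} provides classifying simplicial sets in general. We
now determine what is classified by the particular ones of
Section~\ref{sec:catalan}. From here on $n\geqslant1$.

By Dunn additivity~\cite[Theorem~5.1.2.2]{HA}, an $E_r$-monoidal structure is
the same as $r$ compatible monoidal structures. The functors $\Alg$ and
$\Coalg$, taking associative algebras and coalgebras, preserve products. So
each uses up one of these structures and returns an $E_{r-1}$-monoidal
$\infty$-category.

\begin{definition}
Let $\CV$ be $E_n$-monoidal. Put $\CV_0=\CV$, and define the
$E_{n-j}$-monoidal $\infty$-category
\[
\CV_j=\begin{cases}
\Alg(\CV_{j-1})&\text{if $j\in J$ is odd,}\\
\Coalg(\CV_{j-1})&\text{if $j\in J$ is even,}\\
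\CV_{j-1}&\text{if $j\notin J$,}
\end{cases}
\]
where in the last case we forget one monoidal structure. The
$\infty$-category of \emph{$J$-bialgebras} is $\Bialg_J(\CV)=\CV_n$.
\end{definition}

We shall pass from cup products to $J$-bialgebras by way of Verity's
\emph{Gray tensor product}~\cite{VerityMem}. For marked simplicial sets $X$
and $Y$, this is the simplicial set $X\times Y$, with an $m$-simplex $(x,y)$
declared thin when
\begin{equation}\label{eq:gray}
x|_{[0,i]}\text{ or }y|_{[i,m]}\text{ is thin}
\end{equation}
for every $0\leqslant i\leqslant m$. For pointed $X$ and $Y$, the \emph{smash
product} $X\wedge Y$ is its quotient by $X\vee Y$. We need the following
facts, in which $N=\infty$; see~\cite{ORV,Loubaton,LoubatonThesis}, and
\cite{Masuda,JFR} for accounts of the pointed theory.
\begin{enumerate}[(F1)]
\addtocounter{enumi}{2}
\item The smash product preserves weak equivalences, and induces a biclosed
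  monoidal structure on pointed $(\infty,\infty)$-categories. We write
  $\langle Z,-\rangle$ and $[Z,-]$ for the right adjoints of $Z\wedge-$ and
  $-\wedge Z$.
\item Reversing the order of vertices induces the duality $(-)^\op$ which
  reverses the cells of odd dimension. It reverses the order of a Gray tensor
  product. The reflection $\tau$ onto $\infty$-categories takes Gray tensor
  products to cartesian products.
\item There is a natural equivalence $[\Sph,Y]\simeq\Omega Y$. The monoid
  structure of $\Omega Y$ is given by the simplicial object
  $m\mapsto[\Sph_{(m)},Y]$, where $\Sph_{(m)}$ is the category $[m]$ with all
  its objects identified.
\end{enumerate}

We first simplify the marking of a smash product. Suppose that $X$ and $Y$
each have one vertex. Let $X\wedge'Y$ be $X\wedge Y$ with the larger marking
in which \eqref{eq:gray} is required only for $0<i<m$.

\begin{lemma}\label{lem:smash}
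The map $X\wedge Y\to X\wedge'Y$ is a weak equivalence, for every $N$.
\end{lemma}
\begin{proof}
We use an observation of Verity's, which is immediate from \eqref{eq:gray}:
\begin{enumerate}
\item[($*$)] if $u$ is degenerate at the edge $(k-1,k)$, and $v$ at the edge
  $(k,k+1)$, then $(u,v)$ is thin in the Gray tensor product.
\end{enumerate}
Let $f$ be a map from $X\wedge Y$ to a fibrant object, and let $(x,y)$ be a
thin $m$-simplex of $X\wedge'Y$. We show that $f(\alpha^*x,\beta^*y)$ is thin
for all order-preserving $\alpha,\beta\colon[m]\to[m]$ with
$\alpha(l)\leqslant l\leqslant\beta(l)$ for every $l$. The case
$\alpha=\beta=\mathrm{id}$ then gives the result, by Lemma~\ref{lem:mark}. We
view $(\alpha,\beta)$ as a path in $[m]\times[m]$, and use descending
induction on $\sum_l(\beta(l)-\alpha(l))$.

Suppose that both coordinates increase at the $k$th step. Insert the vertex
$(\alpha(k-1),\beta(k))$ into this step. The resulting $(m+1)$-simplex $w$ is
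$k$-admissible by ($*$), and $d_kw=(\alpha^*x,\beta^*y)$. The faces
$d_{k-1}w$ and $d_{k+1}w$ come from paths which satisfy the same inequalities
and have a larger sum. So the claim follows from (C2).

Otherwise each step changes at most one coordinate. If some step changes
neither, then the simplex is degenerate. If a step changing $\beta$ is
immediately followed by one changing $\alpha$, then it is thin by ($*$). In
the remaining case the first $i$ steps change $\alpha$, and the others change
$\beta$. The inequalities then force $\alpha(l)=\min(l,i)$ and
$\beta(l)=\max(l,i)$. If $i$ is $0$ or $m$, the simplex lies at the base
point. If not, it satisfies \eqref{eq:gray} at $i$ by hypothesis, and at
every other index by degeneracy. So it is thin in $X\wedge Y$.
\end{proof}

From now on we mark $\CC$ and $\Sph$ by their degenerate simplices together
with all simplices of dimension at least $3$.

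\begin{proposition}\label{prop:cup}
For $N=n+1$, the pointed marked simplicial sets $(\CC^{n,J})^\flat$ and
$X_1\wedge\dots\wedge X_n$ are weakly equivalent.
\end{proposition}
\begin{proof}
Write $K=\CC^{n,J}$. We mark every simplicial set over $K$ by the simplices
whose image in $K$ is degenerate. The cup product factors through the
simplicial set $P$ underlying the smash product, and so marks $P$.

Repeated use of Lemma~\ref{lem:smash} replaces the smash product by
$X_1\wedge'\dots\wedge'X_n$. There, an $m$-simplex $R$ is thin just when, for
all $0=a_0<\dots<a_n=m$, some $R_j|_{[a_{j-1},a_j]}$ is thin. For
$m\leqslant n+1$ these restrictions have dimension at most $2$, so this is
condition \eqref{eq:blocks}. By Proposition~\ref{prop:low}, the marking
agrees with that of $P$ in dimensions up to $n+1$. Higher dimensions are
immaterial by Lemma~\ref{lem:mark}. It remains to show that $q\colon P\to K$
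is a weak equivalence.

For $m$-simplices $R\subseteq R'$ of $\CC$ and an order-preserving
$h\colon[m]\to[1]$, define
\[
H(R,R',h)=R\cup\{(a,b)\in R':h(b)=1\}.
\]
This is upward closed, is natural in $[m]$, and lies between $R$ and $R'$. It
equals $R$ when $h=0$, and $R'$ when $h=1$. We apply it to tuples
componentwise. If two tuples $R\subseteq R'$ have the same cup product, then
so does every $H(R,R',h)$. The homotopies which we build from $H$ will
therefore be constant over $K$, and so will be marked maps out of cylinders
$-\times(\Delta^1)^\sharp$.

Let $P_0\subseteq P$ be the inverse image of the base point of $K$. Choose
$j\in J$. Replacing $R_j$ by $H(\emptyset,R_j,h)$ defines a homotopy from the
constant map of $P_0$ to the identity. So $P_0$ is contractible, and
$P\to Q=P/P_0$ is a weak equivalence.

Now fix $F\in K_m$, and write $F=q(R)$. A simplex of the pullback
$Q_F=\Delta^m\times_KQ$ has one of two forms. If $\theta^*F$ is empty, it is
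$(\theta,\star)$. Otherwise it is $(\theta,T)$, for a tuple $T$ with
$q(T)=\theta^*F$. The projection $Q_F\to\Delta^m$ has the section
$\theta\mapsto(\theta,\theta^*R)$. For a simplex of the second form, consider
the inclusions
\[
T\ \supseteq\ T\cap\theta^*R\ \subseteq\ \theta^*R .
\]
All three tuples have cup product $\theta^*F$. By Lemma~\ref{lem:cut}, they
agree in the components $j\notin J$. Apply $H$ to these two inclusions, and
leave the simplices $(\theta,\star)$ fixed. This is compatible with simplicial
operators, because $P_0$ has been collapsed. We obtain two homotopies joining
the identity of $Q_F$ to the composite $Q_F\to\Delta^m\to Q_F$. Thus
$Q_F\to\Delta^m$ is a weak equivalence.

For $A$ a simplicial set over $K$, the marked simplicial sets $A\times_KQ$
and $A$ both preserve colimits and monomorphisms as functors of $A$. The map
between them is a weak equivalence when $A$ is a simplex. By induction over
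skeleta and the gluing lemma, it is one for every $A$. Taking $A=K$ completes
the proof.
\end{proof}

Next we identify the factors of the smash product. The circle $\Sph$ presents
$B\mathbb N$. Let $\Delta_+$ be the monoidal category of finite ordinals, so
that monoidal functors out of $\Delta_+^\op$ are coalgebras. The following
lemma is a consequence of Abell\'an's comparison theorem.

\begin{lemma}\label{lem:one}
For $N=\infty$, the marked simplicial set $\CC$ presents $B(\Delta_+^\op)$.
\end{lemma}
\begin{proof}
It is built from cells of dimension at most $2$ and invertible cells, so
presents an $(\infty,2)$-category. This has the form $B\CM$ by
Proposition~\ref{prop:reduced}. It therefore suffices to identify
$\Map_*(\CC,B\CW)$ with the space of coalgebras in $\CW$, naturally in the
monoidal $\infty$-category $\CW$.

By~\cite{GHL}, we may compute in scaled simplicial sets. There, a normalised
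oplax functor is a simplicial map which preserves those thin triangles whose
face $d_0$ or $d_2$ is an equivalence. With the orientation of (F1), $\CC$ is
the nerve of $B(\mathbf 2^\op)$, and its triangles of this kind are exactly
the degenerate ones. So $\Map(\CC,B\CW)$ is the space of normalised oplax
functors $B(\mathbf 2^\op)\to B\CW$.

By~\cite[Theorem~1]{Abellan}, these are naturally equivalent to normalised
oplax functors between the associated Segal objects: functors over $\Delta$
which preserve the cartesian lifts of surjections and of interval inclusions.
The pointed ones are the oplax monoidal functors $\mathbf 2^\op\to\CW$ with
invertible unit constraint. Equivalently, they are the lax monoidal functors
$\mathbf 2\to\CW^\op$ with invertible unit constraint.

The tensor product of $\mathbf 2$ is its coproduct. Hence lax monoidal
functors $\mathbf 2\to\CW^\op$ are equivalent to functors
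$\mathbf 2\to\Alg(\CW^\op)$, by~\cite[Theorem~2.4.3.18]{HA}. The unit
constraint is invertible just when $\bot$ is sent to the initial algebra.
Such a functor amounts to its value at $\top$, which is a coalgebra in $\CW$.
\end{proof}

The last ingredient is the formal calculation behind the case $n=2$ treated
in~\cite{JFR}. We write $\Fun^\otimes$ for the $\infty$-category of strong
monoidal functors.

\begin{lemma}\label{lem:curry}
Let $\CM$ be a monoidal $\infty$-category. Let $Y$ be a pointed
$(\infty,\infty)$-category such that $\CW=\Omega^rY$ is an $\infty$-category,
where $r\geqslant1$. There is a natural $E_{r-1}$-monoidal equivalence
\[
\Omega^{r-1}\langle B\CM,Y\rangle\simeq\Fun^\otimes(\CM,\CW)^\op .
\]
\end{lemma}
\begin{proof}
By associativity of the smash product, $\langle Z,-\rangle$ commutes with
each $[\Sph_{(m)},-]$. So (F5) gives an equivalence of monoids
\begin{equation}\label{eq:loops}
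\Omega\langle Z,Y\rangle\simeq\langle Z,\Omega Y\rangle .
\end{equation}
Suppose that $r=1$. For an unpointed $Z$, (F4) gives
$\langle Z_+,\CW\rangle\simeq\Fun(\tau Z,\CW)$. Using (F2) and
\eqref{eq:loops}, we find that
\begin{align*}
\Map(Z,[B\CM,Y])&\simeq\Map_*(B\CM,\langle Z_+,Y\rangle)\\
&\simeq\Map^\otimes(\CM,\Fun(\tau Z,\CW))
\simeq\Map(Z,\Fun^\otimes(\CM,\CW)).
\end{align*}
Thus $[B\CM,Y]\simeq\Fun^\otimes(\CM,\CW)$. By (F4),
$\langle B\CM,Y\rangle\simeq[(B\CM)^\op,Y^\op]^\op$. The inner dualities
reverse the order of the tensor products of both $\CM$ and $\CW$, and so leave
$\Fun^\otimes(\CM,\CW)$ unchanged. This proves the case $r=1$.

In general, \eqref{eq:loops} identifies the left side with
$\langle B\CM,\Omega^{r-1}Y\rangle$ as an $E_{r-1}$-monoid. The case $r=1$ is
a natural equivalence of product-preserving functors, so we may apply it to
the $E_{r-1}$-monoid $\Omega^{r-1}Y$.
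\end{proof}

We can now prove the classifying property. We write $(-)^\simeq$ for the
space of objects of an $\infty$-category.

\begin{theorem}\label{thm:main}
For each $n\geqslant1$ and each non-empty $J\subseteq\{1,\dots,n\}$, there is
an equivalence
\[
\Map_*\bigl(\CC^{n,J},\N_n(\CV)\bigr)\simeq\Bialg_J(\CV)^\simeq ,
\]
natural in the $E_n$-monoidal $\infty$-category $\CV$. The object underlying
the $J$-bialgebra is the image of the non-degenerate $n$-simplex.
\end{theorem}
\begin{proof}
Put $Y_0=B^n(\CV^\op)$ and $Y_j=\langle X_j,Y_{j-1}\rangle$. Since $Y_0$ is
an $(\infty,n+1)$-category, Proposition~\ref{prop:cup} identifies the left
side with
\[
\Map_*(X_1\wedge\dots\wedge X_n,Y_0)\simeq Y_n^\simeq .
\]
Let $\CW_j=\Omega^{n-j}Y_j$, so that $\CW_0=\CV^\op$ and $\CW_n=Y_n$. By
Lemmas~\ref{lem:one} and~\ref{lem:curry}, and induction on $j$, each $\CW_j$
is an $\infty$-category, with
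\[
\CW_j\simeq\Coalg(\CW_{j-1})^\op\simeq\Alg(\CW_{j-1}^\op)\quad(j\in J),
\qquad \CW_j\simeq\CW_{j-1}^\op\quad(j\notin J).
\]
It follows that $\CW_j\simeq\CV_j$ for odd $j$, and $\CW_j\simeq\CV_j^\op$
for even $j$. In either case $Y_n^\simeq\simeq\CV_n^\simeq$, as required.

By naturality in $\CM$, taking the underlying object corresponds to
restricting to $\Sph\wedge\dots\wedge\Sph$. This is free on one $n$-cell,
represented by the $n$-simplex whose $j$th component is the cut at $j$. The
cup product sends that simplex to the non-degenerate $n$-simplex of
$\CC^{n,J}$.
\end{proof}

\begin{corollary}\label{cor:cases}
Let $\mathbb D^k$ be as in Example~\ref{ex:dyck}.
\begin{enumerate}[(i)]
\item If $\CV$ is braided monoidal, then simplicial maps
  $\CC^{(2)}\to\N_2(\CV)$ classify homotopy coherent bialgebras in $\CV$.
\item If $\CV$ is $E_{2k-1}$-monoidal, for instance symmetric monoidal, then
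  simplicial maps $\mathbb D^k\to\N_{2k-1}(\CV)$ classify $E_k$-algebras
  in~$\CV$.
\item Simplicial maps $\mathbb D^k\to\N_{2k-1}(\mathrm{Cat}_\infty,\times)$
  classify $k$-tuply monoidal $\infty$-categories.
\item A connected space $A$ is equivalent to a $k$-fold loop space if and
  only if the $(2k-1)$-simplex $A$ of $\N_{2k-1}(\mathrm{Spaces},\times)$
  extends to a simplicial map on $\mathbb D^k$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i), the theorem gives the objects of $\Coalg(\Alg(\CV))$, which are the
bialgebras. In (ii), it gives the $k$-fold iterated algebras, which are the
$E_k$-algebras by Dunn additivity. Part (iii) is a special case of (ii).

For (iv), May's recognition theorem~\cite{May} says that a connected space is
equivalent to a $k$-fold loop space just when it underlies an $E_k$-algebra.
By (ii), this holds just when the simplex $A$ extends up to homotopy.
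Restriction along a cofibration is a Kan fibration of mapping spaces, so it
then extends strictly.
\end{proof}

\begin{remark}
For each $m$, the set of all sequences $\sigma$ in $[m]$ is an $m$-simplex of
$\CC^{(n)}$. Under a map to $\N_n(\CV)$, the one in dimension $n+1$ gives a
morphism
\[
A^{\otimes(\lceil n/2\rceil+1)}\longrightarrow
A^{\otimes(\lfloor n/2\rfloor+1)},
\]
and the one in dimension $n+2$ says that it satisfies the $(n+3)$-gon
equation. For $n=1$ this is associativity. For $n=2$ it is the pentagon
equation for the fusion operator of Example~\ref{ex:two}. Strict solutions of
the higher equations have been constructed from commutative and cocommutative
bialgebras~\cite{MM}. Theorem~\ref{thm:main} shows that every
$\{1,\dots,n\}$-bialgebra gives a solution which is coherent in all
dimensions.
\end{remark}

\end{document}
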